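\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{warning}[proposition]{Warning}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\FF}{\mathbb F}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\spa}{\mathrm{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
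\title{Weak indexing systems, one orbit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the main results of Stewart's
\emph{Orbital categories and weak indexing systems}: the comparison with weak
indexing categories, the description of almost essentially unital weak indexing
systems by their sparse sets, and the classification of unital $C_{p^n}$-weak
indexing systems. The central observation is that a set which is not sparse
retracts onto the complement of one of its orbits, and that this retraction has
sparse fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finite group. Blumberg-Hill record the norms present in an
equivariant commutative ring by an \emph{indexing system} \cite{BH15}. The same
information can be stored in a pullback-stable category of finite $G$-sets
\cite[\S~3]{BH18}, or in a relation on subgroups called a \emph{transfer system}
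\cite{BBR,Rubin}. Giving up closure under coproducts leads to \emph{weak
indexing systems}. The unital ones appear in \cite{BP}, and Stewart
\cite{Stewart} developed the general theory over the orbital categories of
\cite{BDGNS}.

The purpose of this paper is to simplify the proofs of Stewart's main results,
which we recall as Theorems~\ref{A} and~\ref{B} and Corollary~\ref{C}. We keep
their full generality and argue from the definitions alone.

\subsection{Orbital categories}
Write $\FF_\cT$ for the category of finite coproducts of representable presheaves
on a small category $\cT$, and call the representables \emph{orbits}. One says
that $\cT$ is \emph{orbital} if $\FF_\cT$ has pullbacks, and that it is moreover
\emph{atomic} if every map in $\cT$ with a section is invertible. The orbit
category of $G$ has both properties. From now on, $\cT$ is orbital.

Coproducts and pullbacks in $\FF_\cT$ are those of presheaves. Hence pullback
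preserves coproducts, and a map from an orbit to $Y$ factors through exactly one
orbit of $Y$. The \emph{fiber} of $f\colon X\to Y$ at a map $y\colon V\to Y$ from
an orbit is the pullback $y^*f\colon X\times_YV\to V$. Every map is the coproduct
of its fibers over the orbits of its target.

For an orbit $V$, a \emph{$V$-set} is a map $S\to V$ in $\FF_\cT$. The initial
and terminal $V$-sets are written $\emptyset_V$ and $*_V$. A \emph{collection}
$\cC$ is an isomorphism-closed class of maps whose targets are orbits, and
$\cC_V$ denotes the $V$-sets in it. It is a \emph{full $\cT$-subcategory} if it
is closed under \emph{restriction}, i.e.\ under pullback along maps of orbits.
Given a $V$-set $S$ and a $U$-set $T_U$ for each orbit $U$ of $S$, the
\emph{$S$-indexed coproduct} of the $T_U$ is the $V$-set
\[
  \textstyle\coprod_U T_U\longrightarrow\coprod_U U=S\longrightarrow V.
\]

\subsection{Weak indexing systems and their categories}
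\begin{definition}[\cite{Stewart}]
A \emph{weak indexing system} is a full $\cT$-subcategory $\cC$ such that
\begin{itemize}
\item[(IS-a)] $*_V\in\cC_V$ whenever $\cC_V$ is nonempty, and
\item[(IS-b)] for $S\in\cC$, all $S$-indexed coproducts of members of $\cC$ lie
  in $\cC$.
\end{itemize}
We consider four further conditions, each imposed for all $V$:
\begin{itemize}
\item[(IS-i)] $\cC_V$ is nonempty;
\item[(IS-ii)] if $S\sqcup S'\in\cC_V$ is not terminal, then $S,S'\in\cC_V$;
\item[(IS-iii)] if $S\sqcup S'\in\cC_V$, then $S,S'\in\cC_V$;
\item[(IS-iv)] $\cC_V$ is closed under finite coproducts.
\end{itemize}
Empty summands and empty coproducts are allowed. A collection is \emph{almost
essentially unital} if it satisfies (IS-ii), and \emph{unital} if it satisfies
(IS-i) and (IS-iii).
\end{definition}

\begin{definition}[\cite{Stewart}]
A \emph{weak indexing category} is a nonempty subcategory $I\subset\FF_\cT$ such
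that
\begin{itemize}
\item[(IC-a)] every pullback in $\FF_\cT$ of a map in $I$ lies in $I$, and
\item[(IC-b)] $f\sqcup f'$ lies in $I$ if and only if both $f$ and $f'$ do.
\end{itemize}
\end{definition}

For a collection $\cC$, let $I(\cC)$ be the class of finite coproducts of maps in
$\cC$. These are the maps whose fiber over each orbit of the target lies in
$\cC$. We prove the following in Section~\ref{sec:comparison}.

\begin{maintheorem}[Stewart]\label{A}
For $\cT$ orbital, $\cC\mapsto I=I(\cC)$ is an isomorphism from the poset of weak
indexing systems to the poset of weak indexing categories. It carries
{\rm (IS-i)--(IS-iv)} to the following respective conditions:
\begin{itemize}
\item[\rm(IC-i)] $I$ is wide, or equivalently contains all isomorphisms;
\item[\rm(IC-ii)] if $S\sqcup S'\to V$ is a noninvertible map in $I$ with $V$ an
  orbit, then $S\to V$ and $S'\to V$ lie in $I$;
\item[\rm(IC-iii)] if $S\sqcup S'\to Y$ lies in $I$, then so do $S\to Y$ and
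  $S'\to Y$;
\item[\rm(IC-iv)] $I$ contains the fold maps $n\cdot V\to V$ for all $n\geq0$ and
  $V\in\cT$.
\end{itemize}
\end{maintheorem}

\begin{warning}
We have spelled out two conventions which the statement in \cite{Stewart} needs.
First, $I$ must be nonempty, as $I(\cC)$ always contains $\id_\emptyset$. Second,
the target in (IC-ii) must be an orbit. Indeed, for $G=C_p$ the system with
$\cC_{G/e}=\{\emptyset,*\}$ and $\cC_{G/G}=\{*\}$ satisfies (IS-ii), and $I(\cC)$
contains $G/G\to G/G\sqcup G/e$ but not $\emptyset\to G/G\sqcup G/e$.
\end{warning}

\subsection{Sparse sets and transfer systems}
A $V$-set is \emph{sparse} if it can be written as
\[
  \varepsilon\cdot *_V\sqcup W_1\sqcup\dots\sqcup W_m,
  \qquad \varepsilon\in\{0,1\},\quad m\geq 0,
\]
where the $W_i$ are orbits and there is no map $W_i\to W_j$ over $V$ for
$i\neq j$. In particular, $*_V\sqcup U$ is sparse for \emph{every} map of orbits
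$U\to V$, the identity included. Write $\cC^\spa$ for the sparse members of
$\cC$.

Intersections of weak indexing systems are weak indexing systems, so each
collection $\cA$ lies in a least one, $\gen\cA$. This is the closure
$\mathrm{Cl}_\infty(\cA)$ of \cite{Stewart}; Remark~\ref{closure} describes it by
iterated indexed coproducts. A collection $\cA$ of sparse sets is \emph{closed
under applicable self-indexed coproducts} if $\cA=\gen\cA^\spa$. We prove the
following in Section~\ref{sec:sparse}.

\begin{maintheorem}[Stewart]\label{B}
For $\cT$ atomic orbital, $\cC\mapsto\cC^\spa$ embeds the poset of almost
essentially unital weak indexing systems in the poset of collections of sparse
sets. A collection of sparse sets lies in the image if and only if it is almost
essentially unital and closed under applicable self-indexed coproducts.
\end{maintheorem}

Now take $G=C_{p^n}$. We identify the subgroup $C_{p^i}$ with
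$i\in\{0,\dots,n\}$, and $G$-sets over $G/H$ with $H$-sets. Write $[j/i]$ for the
$C_{p^j}$-set $C_{p^j}/C_{p^i}$, and $*_j=[j/j]$. A \emph{family} is a possibly
empty initial segment of $\{0,\dots,n\}$.

A \emph{pair} will mean some $(i,j)$ with $i\leq j$. It is \emph{proper} if
$i<j$, and its \emph{truncation at $k$} is $(i\wedge k,j\wedge k)$, where
$\wedge$ is the minimum. For sets of pairs $Q,Q'$, put
\[
  Q\cdot Q'=\{(i,k)\mid (i,j)\in Q\text{ and }(j,k)\in Q'\text{ for some }j\}.
\]
A \emph{transfer system} is a reflexive, transitive, truncation-closed set of
pairs. Transfer systems form the associahedron poset $K_{n+2}$ \cite{BBR}, a fact
we use only for notation, and families form the chain $[n+2]$ with $n+2$
elements. The basic invariants of a unital weak indexing system are
\[
  \fR(\cC)=\{(i,j)\mid [j/i]\in\cC\},\qquad
  \nabla(\cC)=\{i\mid 2\cdot *_i\in\cC\}.
\]

Let $\Dom(R)$ and $\Cod(R)$ be the families generated by the first and second
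entries, respectively, of the proper pairs in a transfer system $R$. Given a
family $\cF\supset\Dom(R)$, an \emph{$R$-sieve on $\Cod(R)-\cF$} is a set $\fS$
of proper pairs $(i,j)\in R$ with $j\notin\cF$ such that
\begin{itemize}
\item[(S1)] if $(i,j)\in\fS$, $k\leq j$, and $k\notin\cF$, then
  $(i\wedge k,k)\in\fS$; and
\item[(S2)] $R\cdot\fS\subset\fS$.
\end{itemize}
(We omit identities from sieves, as they carry no information.) We prove the
following in Section~\ref{sec:cyclic}.

\begin{maincorollary}[Stewart]\label{C}
The invariants $(\fR,\nabla)$ define a monotone map from unital $C_{p^n}$-weak
indexing systems to $K_{n+2}\times[n+2]$. Its fiber over $(R,\cF)$ is empty if
$\Dom(R)\not\subset\cF$. Otherwise the fiber is the poset of $R$-sieves on
$\Cod(R)-\cF$, which is a point if $\Cod(R)\subset\cF$. The map is a cocartesian
fibration over its image, with transport along $(R,\cF)\leq(R',\cF')$ given by
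\[
  \fS\longmapsto R'\cdot\{(j,k)\in\fS\mid k\notin\cF'\}.
\]
\end{maincorollary}

When $\cF=\cF'$ this transport is precomposition with $R'$, and when $R=R'$ it is
restriction of sieves. These are the two formulas given in \cite{Stewart}.

\subsection{What is simpler?}
Theorem~\ref{A} rests on a dictionary in which restriction is pullback and
indexed coproduct is composition. This dictionary is Stewart's, following
\cite[\S~3]{BH18}. The proof in \cite[\S~2.1]{Stewart} first presents both posets
as limits over the slices $\cT_{/V}$, in order to assume that $\cT$ has a
terminal object. Testing a map on all of its fibers makes that reduction
unnecessary.

The main change is in Theorem~\ref{B}. In \cite[\S~3.1]{Stewart}, one induction
selects a subcategory of the isotropy of each $V$-set, together with maps
satisfying four conditions. These yield a decomposition indexed by a sparse
summand, and a second induction, with several cases, handles the pieces. We keep
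Stewart's idea of mapping a set onto one of its summands, but we ask for the
\emph{fibers} to be sparse instead of the \emph{base}. Removing a single orbit
achieves this, so the auxiliary construction and the cases disappear.

Finally, the original proof of Corollary~\ref{C} uses a formula for joins, the
compatibility of $\fR$ and $\nabla$ with joins, and adjoints to both maps
\cite[\S\S~2.2, 2.4]{Stewart}. We need none of these. Merging the fold family and
the sieve into one relation identifies the whole poset at once
(Proposition~\ref{marked}), and the fibers and transport can then be read off.

\subsection{Notation and conventions}
Collections, subcategories, families and relations are ordered by inclusion. An
\emph{embedding} of posets preserves and reflects the order. A monotone map $\pi$
is a \emph{cocartesian fibration} if, for each $x$ and each $q\geq\pi(x)$, there
is an element $tx$ over $q$ such that $x\leq y\iff tx\leq y$ whenever
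$\pi(y)\geq q$. We call $tx$ the \emph{transport} of $x$.

\section{Weak indexing systems}\label{sec:comparison}
This section contains the comparison theorem. Note that (IS-b) says exactly that
\begin{equation}\label{comp}
  gf\in\cC\quad\text{for all composable } f\in I(\cC)\text{ and }g\in\cC.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\cC$ be a weak indexing system. A map from an orbit to $Y$ factors through
an orbit of $Y$, so closure under restriction gives
\begin{equation}\label{fibers}
  (f\colon X\to Y)\in I(\cC)\iff y^*f\in\cC
  \text{ for all }V\in\cT\text{ and }y\colon V\to Y.
\end{equation}
This proves (IC-a). By construction, $I(\cC)$ satisfies (IC-b) and contains
$\id_\emptyset$. If $f\colon X\to Y$ lies in $I(\cC)$, then each orbit $U$ of $X$
or $Y$ maps to $Y$, so $*_U\in\cC$ by \eqref{fibers} and (IS-a). Thus
$\id_X,\id_Y\in I(\cC)$. If $f,g\in I(\cC)$ are composable, then each fiber of
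$gf$ is a pullback of $f$ followed by a fiber of $g$, so it lies in $\cC$ by
\eqref{comp}. Hence $I(\cC)$ is a weak indexing category.

Conversely, let $I$ be a weak indexing category, and let $\cC$ consist of its maps
to orbits. By (IC-a), $I$ contains $\id_\emptyset$ and is closed under isomorphism
of arrows, and $\cC$ is a full $\cT$-subcategory. By (IC-b), $I=I(\cC)$. Now
(IS-a) and \eqref{comp} hold because $I$ has identities and composites. The two
constructions are monotone and mutually inverse.

It remains to match the conditions. By (IS-a), condition (IS-i) says that $I$
contains the identities of all orbits. Equivalently, $I$ contains all identities,
and hence their pullbacks, the isomorphisms. Condition (IC-ii) restates (IS-ii).
Condition (IS-iii) is the case of (IC-iii) in which $Y$ is an orbit, and the
general case follows on taking fibers. Lastly, (IS-iv) gives $\emptyset_V\in\cC$,
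hence $*_V\in\cC$, hence $n\cdot *_V\in\cC$, which is (IC-iv). The converse holds
by (IS-b), since an $n$-fold coproduct is an $(n\cdot *_V)$-indexed coproduct.
\end{proof}

\begin{remark}\label{closure}
Given a collection $\cA$, let $\widehat\cA$ consist of the restrictions of its
members, together with $*_U$ for each $U$ carrying such a restriction. The first
paragraph above used (IS-b) only for composites, so its other conclusions apply
to $I(\widehat\cA)$. Finite composites of maps in $I(\widehat\cA)$ therefore form
a weak indexing category: pull back a composite one factor at a time, and take
the coproduct of two composites after padding with identities. It is the least
one containing $\cA$. Thus $\gen\cA$ is the closure of $\widehat\cA$ under
iterated $\widehat\cA$-indexed coproducts, which is how \cite{Stewart} defines
$\mathrm{Cl}_\infty(\cA)$.
\end{remark}

\section{Enumerative results}
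We prove Theorem~\ref{B} in Section~\ref{sec:sparse} and specialize to $C_{p^n}$
in Section~\ref{sec:cyclic}.

\subsection{Generation by sparse sets}\label{sec:sparse}
The substance of Theorem~\ref{B} is the following.

\begin{proposition}\label{generation}
If $\cT$ is atomic and $\cC$ is an almost essentially unital weak indexing
system, then $\cC=\gen{\cC^\spa}$.
\end{proposition}

We need one lemma. Its first part adapts \cite[Prop.~3.1]{BH18}. Its second is
the classical cancellation argument using the graph of a map; compare
\cite[Lem.~4.3.5]{CLL} for atomic orbital subcategories.

\begin{lemma}\label{cancel}
Let $\cC$ be a weak indexing system containing $\emptyset_V$.
\begin{itemize}
\item[\rm(a)] Every summand inclusion of $V$-sets lies in $I(\cC)$. In
  particular, $\cC_V$ is closed under summands.
\item[\rm(b)] If $\cT$ is atomic and $S\in\cC_V$, then every map of $V$-sets
  $f\colon S\to Y$ lies in $I(\cC)$.
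\end{itemize}
\end{lemma}

\begin{proof}
(a) Each fiber is $\emptyset_U$ or $*_U$ for an orbit $U$ over $V$. The former is
a restriction of $\emptyset_V$, and the latter then lies in $\cC$ by (IS-a). The
second claim follows from \eqref{comp}.

(b) Factor $f$ as
\[
  S\xrightarrow{\ (\id,f)\ }S\times_VY\longrightarrow Y.
\]
The second map is a pullback of $S\to V$, so it lies in $I(\cC)$. The first is a
section of the projection to $S$. It therefore sends distinct orbits to distinct
orbits, and by atomicity it does so by isomorphisms. So it is a summand
inclusion, and (a) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generation}]
Put $\cD=\gen{\cC^\spa}\subset\cC$. We show that each $S\in\cC_V$ lies in $\cD$,
by induction on its number of orbits. We may assume that $S$ is not sparse. Then
there is a map $u\colon U\to W$ over $V$ between two distinct orbits of $S$.
Write $S=S'\sqcup U$, so that $W\subset S'$, and consider the retraction
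\[
  r=(\id,u)\colon S'\sqcup U\longrightarrow S'.
\]
By (IS-ii), $\cC$ contains $S'$ and $\emptyset_V$. Hence $S'\in\cD$ by induction,
and $r\in I(\cC)$ by Lemma~\ref{cancel}(b). The fiber of $r$ over $W$ is
$*_W\sqcup U$, and its fibers over the other orbits of $S'$ are terminal. All of
these are sparse, so $r\in I(\cD)$. By \eqref{comp}, the composite $S\to S'\to V$
lies in $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{generation}, the monotone map $\cC\mapsto\cC^\spa$ has the
monotone left inverse $\gen-$. So it is an embedding, and each $\cA$ in its image
satisfies $\cA=\gen\cA^\spa$. Such an $\cA$ also satisfies (IS-ii), because
summands of sparse sets are sparse.

Conversely, suppose that $\cA=\gen\cA^\spa$ satisfies (IS-ii). We must show that
$\gen\cA$ does too. Let $\cD_V$ consist of all $V$-sets if
$\emptyset_V\in\gen\cA$, and of the terminal ones otherwise. This is a weak
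indexing system, since the condition $\emptyset_V\in\gen\cA$ passes to every
orbit over $V$ and $*_V$-indexed coproducts change nothing. It contains $\cA$ by
(IS-ii), so it contains $\gen\cA$. Thus, if $\gen\cA_V$ has a nonterminal member,
then it contains $\emptyset_V$, and it is closed under summands by
Lemma~\ref{cancel}(a).
\end{proof}

\subsection{The unital $C_{p^n}$-weak indexing systems}\label{sec:cyclic}
Let $G=C_{p^n}$. To a unital weak indexing system $\cC$ we attach the relation
\[
  \fP(\cC)=\{(i,j)\mid *_j\sqcup[j/i]\in\cC\}.
\]

\begin{definition}
A \emph{marked transfer system} $(R,P)$ is a transfer system $R$ with a subset
$P\subset R$ such that
\begin{itemize}
\item[(M1)] $P$ is closed under truncation;
\item[(M2)] $R\cdot P\subset P$; and
\item[(M3)] $(i,i)\in P$ whenever $(i,j)\in R$ is proper.
\end{itemize}
We order these by inclusion in both entries.
\end{definition}

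\begin{proposition}\label{marked}
The map $(\fR,\fP)$ is an isomorphism from the poset of unital $C_{p^n}$-weak
indexing systems to the poset of marked transfer systems.
\end{proposition}

\begin{proof}
Let $\cC$ be unital, and put $R=\fR(\cC)$ and $P=\fP(\cC)$. Since $\cC$ contains
the terminal sets and is closed under summands, $R$ is reflexive and
$P\subset R$. The restriction of $[j/i]$ to $j\wedge k$ has
$[(j\wedge k)/(i\wedge k)]$ as a summand, so $R$ and $P$ are closed under
truncation. Using (IS-b) to substitute $[j/i]$ into the orbit $[k/j]$ gives
transitivity and (M2). For $i<j$, the restriction of $[j/i]$ to $i$ has at least
two fixed points, which gives (M3). So $(R,P)$ is a marked transfer system.

The subgroups of $G$ form a chain, so each nonempty sparse set is $[j/i]$ or
$*_j\sqcup[j/i]$. Hence $(\fR,\fP)$ is an embedding by Theorem~\ref{B}.

For surjectivity, fix a marked transfer system $(R,P)$. Write
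$h(x)\in\{0,\dots,n\}$ for the stabilizer of a point $x$. Let $I$ consist of the
maps of finite $G$-sets $f\colon X\to Y$ such that
\begin{itemize}
\item[($\alpha$)] $(h(x),h(fx))\in R$ for all $x\in X$, and
\item[($\beta$)] $(h(x),h(x'))\in P$ whenever $x\neq x'$, $fx=fx'$, and
  $h(x)\leq h(x')$.
\end{itemize}
This class contains all identities and satisfies (IC-b) and (IC-iii). In a
pullback $X\times_YZ\to Z$ we have $h(x,z)=h(x)\wedge h(z)$ and
$h(z)=h(fx)\wedge h(z)$. So each pair tested over $z$ is the truncation at $h(z)$
of a pair tested for $f$ in the same condition, which proves (IC-a).

Let $f,g\in I$ be composable. Transitivity gives ($\alpha$) for $gf$. For
($\beta$), take $x\neq x'$ with $gfx=gfx'$ and $a=h(x)\leq b=h(x')$. If $fx=fx'$,
use ($\beta$) for $f$. Otherwise, $c=h(fx)$ and $d=h(fx')$, taken in increasing
order, form a pair in $P$. As $d\geq b$, its truncation at $b$ is
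$(c\wedge b,b)\in P$. Truncating $(a,c)\in R$ at $b$ gives $(a,c\wedge b)\in R$,
so $(a,b)\in P$ by (M2).

By Theorem~\ref{A}, $I=I(\cC)$ for a unital weak indexing system $\cC$. For the
set $[j/i]$, condition ($\alpha$) says that $(i,j)\in R$, and ($\beta$) then
follows from (M3). Adding a fixed point adds exactly the condition $(i,j)\in P$.
Hence $(\fR,\fP)(\cC)=(R,P)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
For a set of pairs $Q$, write $Q^\cF=\{(i,j)\in Q\mid j\notin\cF\}$. Under
Proposition~\ref{marked}, $\nabla$ sends $(R,P)$ to $\cF=\{i\mid(i,i)\in P\}$.
This is a family by (M1), and it contains $\Dom(R)$ by (M3). By (M2), $P$
contains each $(i,j)\in R$ with $j\in\cF$. Therefore
\begin{equation}\label{split}
  P=(R-R^\cF)\cup\fS,\qquad\text{where }\fS=P^\cF.
\end{equation}
The pairs in $\fS$ are proper, and (M1) and (M2) give (S1) and (S2). Conversely,
take a family $\cF\supset\Dom(R)$ and an $R$-sieve $\fS$ on $\Cod(R)-\cF$, and
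define $P$ by \eqref{split}. Its diagonal is $\cF$, so (M3) holds. A pair
required by (M1) or (M2) lies in $R$. It thus lies in $R-R^\cF$ if its second
entry is in $\cF$, and otherwise it lies in $\fS$ by (S1) or (S2).

Unital weak indexing systems therefore correspond to such triples $(R,\cF,\fS)$,
and by \eqref{split} their order is
\begin{equation}\label{order}
  (R,\cF,\fS)\leq(R',\cF',\fS')\iff
  R\subset R',\quad\cF\subset\cF',\quad\fS^{\cF'}\subset\fS'.
\end{equation}
This identifies the fibers. The empty set is always a sieve, and it is the only
one if $\Cod(R)\subset\cF$.

Finally, let $(R',\cF')\geq(R,\cF)$ lie in the image, and put
$t\fS=R'\cdot\fS^{\cF'}$. This is an $R'$-sieve on $\Cod(R')-\cF'$: it lies in
$R'$ and satisfies (S2) by transitivity, and (S1) follows by truncating both
factors. For any triple $(R'',\cF'',\fS'')$ with $(R'',\cF'')\geq(R',\cF')$,
reflexivity of $R'$ and (S2) for $\fS''$ give
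\[
  \fS^{\cF''}\subset\fS''\iff
  R'\cdot\fS^{\cF''}\subset\fS''\iff
  (t\fS)^{\cF''}\subset\fS''.
\]
By \eqref{order}, this is the defining property of cocartesian transport.
\end{proof}

\end{document}
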